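\documentclass[aps,prd,twocolumn,amsmath,amssymb]{revtex4}
\usepackage{bm}
\begin{document}

\title{Mass Bounds for the $J^P=\frac{1}{2}^-$ Pentaquarks in Jaffe and Wilczek's Diquark Model}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Two scalar diquarks and an antiquark form an $SU(3)_F$ octet and singlet with $J^P=\frac12^-$, whose masses have been estimated at 1360--1540 MeV. We treat them as fully antisymmetrized five-quark states with an arbitrary spatial wave function, in quark models with color-exchange and string forces of arbitrary strength and radial shape. In the $SU(3)_F$ limit we prove that the Pauli blocking energy vanishes and that $M\ge\frac32M_N+\frac14M_\pi$. This is the best possible bound in terms of these two masses. With a heavier strange quark we obtain the exchange energy in closed form and derive bounds which contain only the masses of ordinary hadrons and the hyperfine ratio $\xi$. For $0.5\le\xi\le0.7$ the $\Sigma$, $N$ and $\Xi$ members lie above 1573, 1734 and 1730 MeV, and the two isoscalars above 1573 and 1862 MeV. All nine states therefore have open ``fall-apart'' decays, including those predicted to be narrow or stable. In these models neither $\Lambda(1405)$ nor the proposed $\Sigma(1380)$ can be a member of the multiplet.
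\end{abstract}

\maketitle

\section{Introduction}\label{sec1}

The BESIII Collaboration recently reported evidence for a $J^P=\frac12^-$ baryon $\Sigma(1380)$ in $\Lambda_c^+\to\Lambda\pi^+\eta$, with the mass and width fixed to theoretical values \cite{bes}. The need for this state is still debated \cite{review,lyu1,lyu2}. One of the main reasons to look for it is a prediction of the diquark model.

Jaffe and Wilczek (JW) built pentaquarks from two scalar diquarks and an antiquark \cite{jw}. Zhang {\it et al.} studied the case in which the diquarks form a flavor triplet and need no orbital excitation \cite{zhang}. They obtained an octet and a singlet with $J^P=\frac12^-$, the lightest member being a $\Sigma$ at 1360 MeV. Their nucleon-like states, and one ideally mixed isoscalar, lie below all ``fall-apart'' thresholds and would be narrow or stable. They also suggested $\Lambda(1405)$ as a member. Stewart, Wessling and Wise predicted a deeply bound anticharmed analogue \cite{sww}.

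Two issues remain unsettled. The first is the Pauli principle, since the two diquarks contain identical quarks. JW conjectured that Pauli blocking pushes the negative-parity states up \cite{jw,cheng}, and Zhu estimated this energy at about 215 MeV from the $H$ dibaryon \cite{zhu}. On the other hand, when all quarks share one orbital and $SU(3)_F$ is exact, the color-magnetic energy is just that of two separate diquarks \cite{gsr,lipkin,park}. That calculation does not cover spatially correlated diquarks.

The second issue is the mass scale. The estimate of Ref.~\cite{zhang} rests on an assumed diquark mass of 420 MeV. Three-body calculations with point-like diquarks give masses above 2 GeV for the positive-parity states \cite{naro}, and a five-body calculation finds the anticharmed state unbound \cite{rvv2}. These results refer to particular Hamiltonians.

Mass inequalities avoid this dependence. Hall and Post split a Hamiltonian into those of smaller systems \cite{hp}, and this method relates baryons to mesons \cite{art,nuss1}. Richard, Valcarce and Vijande applied it to tetraquarks \cite{rvv1}. The work closest to ours is that of Nussinov, who bounded the $\Theta^+$ mass by two baryon masses and a tetraquark mass, for point-like diquarks \cite{nuss2}. A string argument for the anticharmed pentaquark is given in Ref.~\cite{nl}.

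In this paper we settle both issues for a wide class of quark models. We keep all five quarks, antisymmetrize exactly and leave the size of the diquarks free. We show that the quark exchange terms vanish except for one $SU(3)_F$ breaking term. We then split the remaining energy into six baryons and two pseudoscalar mesons with fractional weights. The method of splitting is that of Refs.~\cite{hp,nuss1}. To our knowledge the general exchange formula, the weights and the resulting bounds are new.

The plan is as follows. Section \ref{sec2} treats the wave functions, Pauli blocking and the magnetic moments. The mass bounds are derived in Section \ref{sec3}. Their consequences for strong decays are given in Section \ref{sec4}. In the last section we discuss the scope of the results.

\section{Pauli blocking and magnetic moments of the octet and singlet}\label{sec2}

We use the same Hamiltonian for mesons, baryons and pentaquarks,
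\begin{eqnarray}
H&=&\sum_iK_i+\kappa L\nonumber\\
&&-\sum_{i<j}T_i\cdot T_j\left[v(r_{ij})+w_{ij}(r_{ij})\,\bm\sigma_i\cdot\bm\sigma_j\right].\label{H}
\end{eqnarray}
Here $T_i$ are the color generators. The kinetic energy $K_i$ may be $m_i+p_i^2/2m_i$ or $\sqrt{m_i^2+p_i^2}$. The central potential $v$ is an arbitrary flavor-independent function. The hyperfine potential has the usual flavor dependence \cite{dgg},
\begin{equation}
w^{nn}=w,\qquad w^{ns}=\xi w,\qquad w^{ss}=\xi^2w,\label{w}
\end{equation}
where $n=u,d$ and $w(r)\ge0$ is arbitrary. The observed ratios $(M_{K^*}-M_K)/(M_\rho-M_\pi)$ and $(M_{\Sigma^*}-M_\Sigma)/(M_\Delta-M_N)$ indicate $\xi\approx0.62$--$0.66$. Isospin is taken to be exact.

The string tension $\kappa\ge0$ may be zero, with confinement contained in $v$. The length $L$ is the $q\bar q$ distance in a meson and the length $L_Y$ of the shortest Y-shaped network in a baryon. For a pentaquark it is specified below. Two-body tensor and spin-orbit forces may be added freely. They drop out because every wave function we use has zero total orbital angular momentum.

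All wave functions are translation invariant, so all energies refer to the rest frame. The symbols $M_N$, $M_\Xi$, $M_\pi$, $M_K$ and $M_\phi$ denote the lowest levels of Eq.~(\ref{H}) with the corresponding quantum numbers, and $M_\Lambda$ denotes the lowest $uds$ level.

\subsection{Wave functions}

We label the quarks by $1,\dots,4$ and the antiquark by 5. The four quarks form a triplet in both color and flavor, so the same tensors serve for both. For a fixed triplet index $e$ we define
\begin{eqnarray}
t_1=\delta^e_{i_1}\epsilon_{i_2i_3i_4},&\quad&t_2=-\delta^e_{i_2}\epsilon_{i_1i_3i_4},\nonumber\\
t_3=\delta^e_{i_3}\epsilon_{i_1i_2i_4},&\quad&t_4=-\delta^e_{i_4}\epsilon_{i_1i_2i_3}.
\end{eqnarray}
They satisfy $t_i\cdot t_i=6$ and $t_i\cdot t_j=-2$ for $i\ne j$, hence $\sum_it_i=0$. A permutation $P$ maps $t_i$ to ${\rm sgn}(P)\,t_{P(i)}$. The combinations
\begin{equation}
\tau_\alpha=\frac{t_1+t_\alpha}{\sqrt8},\qquad\alpha=2,3,4,
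\end{equation}
are antisymmetric in the pair $(1\alpha)$ and in the other pair. They describe the three ways of forming two diquarks. They are orthonormal, and permutations interchange them up to signs. In particular
\begin{equation}
P_{12}\tau_2=-\tau_2,\qquad P_{12}\tau_3=\tau_4.\label{P12}
\end{equation}

Contracting $e$ with the color of the antiquark gives three orthonormal color singlets $c_\alpha$. Keeping $e$ as a flavor index gives three orthonormal flavor states $f_\alpha$. If $a,b$ are the two flavors other than $e$, then up to a sign
\begin{equation}
f_2=\tfrac1{\sqrt2}\left([ea]_{12}[eb]_{34}-[eb]_{12}[ea]_{34}\right),
\end{equation}
with $[ea]=(ea-ae)/\sqrt2$. Together with an antiquark of flavor $x$, these are the nine flavor states of Ref.~\cite{zhang}. We use the ideally mixed isoscalars $\Lambda_n$ and $\Lambda_s$, which contain $\bar n$ and $\bar s$ respectively.

In the pentaquark we take $L=\sum_\alpha|c_\alpha\rangle\langle c_\alpha|L_\alpha$. Here $L_\alpha$ is the length of the shortest network in which the two quarks of each diquark meet at a junction, and these two junctions meet the antiquark at a third. This is the multi-Y form found on the lattice \cite{okiharu}.

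The spin-space wave function of two scalar diquarks is
\begin{equation}
\Phi=\chi_{12}\,\chi_{34}\,\chi_5\,\psi(\bm r_1,\dots,\bm r_5),
\end{equation}
where $\chi_{ij}$ is the spin singlet. The normalized function $\psi$ is invariant under rotations and inversion, and under the group of order eight generated by $P_{12}$, $P_{34}$ and $P_{13}P_{24}$. Otherwise it is arbitrary, provided the expectation values below exist.

On $\Phi$ this group acts by the sign of the permutation. On the products $c_\alpha f_\alpha$ the signs cancel between color and flavor. Hence the fully antisymmetric state is
\begin{equation}
\Psi=\frac1{\sqrt3}\sum_{\alpha=2}^4c_\alpha f_\alpha\Phi_\alpha,\label{Psi}
\end{equation}
with $\Phi_2=\Phi$, $\Phi_3=-P_{23}\Phi$ and $\Phi_4=-P_{24}\Phi$. It has unit norm for every $\psi$. By the mass of a JW pentaquark we mean $M=\langle\Psi|H|\Psi\rangle$. Lower bounds on $M$ thus apply to all eigenvalues of $H$ restricted to the states (\ref{Psi}).

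\subsection{The exchange energy}

Let $O$ be an operator symmetric in the four quarks. If $O$ does not act on color, its matrix elements between different terms of Eq.~(\ref{Psi}) vanish because the $c_\alpha$ are orthogonal. If it does not act on flavor, they vanish because the $f_\alpha$ are orthogonal. The three diagonal terms are equal. In either case
\begin{equation}
\langle\Psi|O|\Psi\rangle=\langle c_2f_2\Phi|O|c_2f_2\Phi\rangle.\label{noex}
\end{equation}

This applies to the kinetic energy with unequal masses, to the central potential and to the string. For $\xi=1$ it applies to all of $H$. Thus there is no Pauli blocking energy in the $SU(3)_F$ limit, however strongly the diquarks overlap.

Eq.~(\ref{noex}) also applies to the magnetic moment $\sum_i(e_i/2m_i)(\bm\sigma_i+\bm l_i)$. The quark spins and all $\bm l_i$ have zero expectation value in $\Phi$. Therefore
\begin{equation}
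\mu=\frac{e_{\bar q}}{2m_{\bar q}},
\end{equation}
and the moments of Ref.~\cite{zhang} hold for the antisymmetrized states with any $\psi$.

Only the hyperfine term acts on both color and flavor. Its quark-antiquark part vanishes, because the four quarks have total spin zero in every $\Phi_\alpha$. Its quark-quark part equals six times the contribution of the pair (12). For this pair $-T_1\cdot T_2=\frac16-\frac12P_{12}^{\rm color}$. By Eq.~(\ref{P12}) the only off-diagonal color element is $-\frac12$, between $c_3$ and $c_4$.

To find the flavor element we write, up to an overall sign,
\begin{eqnarray}
\sqrt8f_3&=&ee(ab-ba)+(ab-ba)ee\nonumber\\
&&+eabe-ebae+beea-aeeb.
\end{eqnarray}
The permutation $P_{12}$ leaves the first term unchanged and reverses the sign of the second. It maps the last four strings to strings absent from $f_3$. Since $f_4=P_{12}f_3$,
\begin{equation}
\langle f_3|w_{12}|f_4\rangle=\tfrac14\Delta w,\qquad\Delta w=w^{ee}-w^{ab}.
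\end{equation}
With $\Phi_4=-P_{12}\Phi_3$, the off-diagonal terms add up to
\begin{eqnarray}
E_{\rm ex}&=&6\cdot\tfrac23\cdot\tfrac12\cdot\tfrac14\,\langle\Phi_3|\Delta w(r_{12})\,\bm\sigma_1\cdot\bm\sigma_2P_{12}|\Phi_3\rangle\nonumber\\
&=&\tfrac12\langle\Phi|\Delta w(r_{13})\,\bm\sigma_1\cdot\bm\sigma_3P_{13}|\Phi\rangle.
\end{eqnarray}
In spin space $\bm\sigma_1\cdot\bm\sigma_3P_{13}=2-P_{13}$, whose expectation value in $\chi_{12}\chi_{34}$ is $\frac32$. We obtain
\begin{equation}
E_{\rm ex}=\tfrac34\langle\psi|\Delta w(r_{13})P_{13}|\psi\rangle.\label{Eex}
\end{equation}
Here $\Delta w=(1-\xi)w$ for the quark content $nnns$, and $\Delta w=-(1-\xi^2)w$ for $nnss$. From now on $\langle\cdots\rangle$ denotes the expectation value in $\psi$. Since $P_{13}$ is unitary and commutes with $r_{13}$,
\begin{equation}
|E_{\rm ex}|\le\tfrac34\langle|\Delta w(r_{13})|\rangle.\label{Eexb}
\end{equation}

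The diagonal terms give the direct energy. The eight flavor strings in $f_2$ are related by the symmetry group of $\psi$ and contribute equally. We may therefore give the particles $1,\dots,5$ the fixed flavors $e,a,e,b,x$. Then $M=E_{\rm dir}+E_{\rm ex}$, with
\begin{eqnarray}
E_{\rm dir}&=&\Big\langle\sum_iK_i+\sum_{i<j}g_{ij}v(r_{ij})+\kappa L_2\nonumber\\
&&\quad-2w^{ea}(r_{12})-2w^{eb}(r_{34})\Big\rangle.\label{Edir}
\end{eqnarray}
The color factors $g_{ij}=\langle c_2|-T_i\cdot T_j|c_2\rangle$ equal $\frac23$ inside a diquark and $\frac16$ between the diquarks. Color neutrality requires $\sum_{j\ne i}g_{ij}=\frac43$, so that $g_{i5}=\frac13$.

\section{Masses of the pentaquark octet and singlet}\label{sec3}

\subsection{Decomposition into baryons and mesons}

The spin-independent potentials of a baryon and a meson are
\begin{equation}
V_B=\tfrac23\sum_{i<j}v(r_{ij})+\kappa L_Y,\qquad V_M=\tfrac43v(r)+\kappa r.
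\end{equation}
For $k=3$ or 5 and any flavors $a,b,c$ we define
\begin{eqnarray}
h_k(ab;c)&=&\langle K_1^a+K_2^b+K_k^c\nonumber\\
&&\ +V_B(\bm r_1,\bm r_2,\bm r_k)-2w^{ab}(r_{12})\rangle,\\
h(ab)&=&\langle K_1^a+K_2^b+V_M(r_{12})-4w^{ab}(r_{12})\rangle.\quad
\end{eqnarray}
These have the form of the energies of a baryon containing a scalar diquark and of a pseudoscalar meson.

Now we assign the following weights to subsets of the five particles:
\begin{equation}
\begin{array}{ll}
\frac12:&(125),\ (345),\\[3pt]
\frac18:&(123),\ (124),\ (341),\ (342),\\[3pt]
\frac18:&(12),\ (34).
\end{array}\label{weights}
\end{equation}
Each particle has total weight one, so the kinetic energies add up to those in Eq.~(\ref{Edir}). The coefficients of $v(r_{12})$, $v(r_{13})$ and $v(r_{15})$ are
\begin{equation}
\tfrac23\cdot\tfrac34+\tfrac43\cdot\tfrac18=\tfrac23,\qquad\tfrac23\cdot\tfrac28=\tfrac16,\qquad\tfrac23\cdot\tfrac12=\tfrac13.
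\end{equation}
They agree with $g_{ij}$. The coefficient of the hyperfine term of each diquark is $-2\cdot\frac34-4\cdot\frac18=-2$, as required.

For the string, we connect each subset by the part of the pentaquark network which spans it. This part is at least as long as the shortest string of the subset. A segment ending on a particle is used with total weight one. The segment from the junction of the diquark (12) to the central junction is used by (125) and by the four triples of weight $\frac18$, again with total weight one. The same holds for (34). So the weighted sum of string lengths does not exceed $L_2$.

Using the symmetry of $\psi$ we arrive at
\begin{eqnarray}
E_{\rm dir}&\ge&\tfrac12\left[h_5(ea;x)+h_5(eb;x)\right]+\tfrac18\left[h(ea)+h(eb)\right]\nonumber\\
&&+\tfrac18\big[h_3(ea;e)+h_3(ea;b)\nonumber\\
&&\qquad+h_3(eb;e)+h_3(eb;a)\big].\label{dec}
\end{eqnarray}

\subsection{Bounds on the clusters}

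We next bound each term by the masses of physical hadrons. The trial states must obey the Pauli principle, which needs some care for the $nnn$ and $nss$ clusters.

We will use one property of the kinetic energy. Let $G$ and $G'$ be vector-valued wave functions such that, for all configurations $r$ and $r'$,
\begin{eqnarray}
|G'(r)|&=&|G(r)|,\nonumber\\
|G'(r)-G'(r')|&\le&|G(r)-G(r')|.\label{contr}
\end{eqnarray}
Then no $K_i$ has a larger expectation value in $G'$ than in $G$. For $p_i^2$ this follows by letting $r'\to r$. In the relativistic case it follows from the representation \cite{ll}
\begin{equation}
\sqrt{m^2+p^2}=m+\int d^3y\,\nu(y)(1-\cos\bm p\cdot\bm y),\quad\nu\ge0,
\end{equation}
which turns the kinetic energy into a positive integral of squared differences.

For any cluster, let $F\ge0$ be the square root of the probability density obtained by integrating $|\psi|^2$ over the other particles \cite{ho}. The function $F$ is invariant under translations and rotations. It gives the same potential energies as $\psi$. By the triangle inequality it satisfies Eq.~(\ref{contr}), with $\psi$ regarded as a vector in the space of the other coordinates. So $F$ gives no larger kinetic energies.

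Multiplying $F$ by a spin singlet for the pair (12), we get at once
\begin{eqnarray}
&&h(nn)\ge M_\pi,\qquad h(ns)\ge M_K,\label{b1}\\
&&h_k(nn;s)\ge M_\Lambda,\qquad h_k(ns;n)\ge M_\Lambda.\label{b2}
\end{eqnarray}
In Eq.~(\ref{b2}) we choose the flavors $u,d,s$, for which the Pauli principle imposes no restriction.

For three nonstrange quarks we have
\begin{equation}
h_k(nn;n)\ge M_N.\label{b3}
\end{equation}
To prove this, consider the real two-dimensional space $V$ of three-quark spin states with $S=S_z=\frac12$. Let $u_j\in V$ be the unit vector in which the two quarks other than $j$ form a singlet. Let $F_j$ be the function $F$ with quark $j$ as the spectator. We define the $2\times2$ matrices
\begin{equation}
R(r)=\frac13\sum_{j=1}^3F_j(r)^2\,u_ju_j^T,\qquad G'(r)=\sqrt{R(r)}.
\end{equation}
A permutation of the positions conjugates $R$, and hence $G'$, by the corresponding orthogonal matrix on $V$. The states with $I=I_3=\frac12$ form a second copy of $V$. Reading the second index of $G'$ as isospin, we obtain a totally symmetric space-spin-isospin wave function with the quantum numbers of the nucleon. Its spin density matrix is $G'G'^T=R$, so its potential energy equals that of $F_3u_3$.

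Lieb's concavity theorem states that ${\rm Tr}\sqrt A\sqrt B$ is jointly concave in the non-negative matrices $A$ and $B$ \cite{lieb}. Being homogeneous of degree one, it is also superadditive. Hence
\begin{equation}
{\rm Tr}\,G'(r)G'(r')\ge\frac13\sum_jF_j(r)F_j(r'),
\end{equation}
with equality for $r=r'$. This is Eq.~(\ref{contr}) with $G=(F_1,F_2,F_3)/\sqrt3$. The total kinetic energy has not increased, and Eq.~(\ref{b3}) follows.

For the remaining cases we introduce
\begin{equation}
D=\langle w(r_{12})\rangle,\qquad C_k=\langle w(r_{1k})\rangle=\langle w(r_{2k})\rangle\ge0.
\end{equation}
The length $L_Y$ is at least half the perimeter of the triangle, so $V_B\ge\frac12\sum_{i<j}V_M(r_{ij})$ \cite{nuss1,nl}. We split the $(ns;n)$ cluster in this way and give each of the three pairs spin zero. Then
\begin{eqnarray}
h_k(ns;n)+2\xi D&\ge&\tfrac12(M_K+4\xi D)+\tfrac12(M_\pi+4C_k)\nonumber\\
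&&+\tfrac12(M_K+4\xi C_k),\nonumber
\end{eqnarray}
that is,
\begin{equation}
h_k(ns;n)\ge M_K+\tfrac12M_\pi+2(1+\xi)C_k.\label{b4}
\end{equation}

The spin-independent part of the $(ns;s)$ cluster is $b=h_k(ns;s)+2\xi D$. We bound it in two ways. First we use the spatial function $\{[F^2+(P_{2k}F)^2]/2\}^{1/2}$ and couple the two strange quarks to spin one, with total spin $\frac12$. This is an allowed $\Xi$ state, and Eq.~(\ref{contr}) holds with $G=(F,P_{2k}F)/\sqrt2$. Its hyperfine energy is $\frac23[\xi^2C_k-2\xi(D+C_k)]$. Thus
\begin{equation}
b\ge M_\Xi+\tfrac43\xi D+\tfrac23\xi(2-\xi)C_k.\label{x1}
\end{equation}
Second, since $\psi$ is symmetric under $P_{12}$, we may replace $K_1^n+K_2^s$ by $\frac12(K_1^n+K_2^n+K_1^s+K_2^s)$. We then treat the pair (12) as a pion and the pairs $(1k)$ and $(2k)$ as $\phi$ mesons, each with weight $\frac12$. This gives
\begin{equation}
b\ge\tfrac12M_\pi+M_\phi+2D-\tfrac43\xi^2C_k.\label{x2}
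\end{equation}
We add Eqs.~(\ref{x1}) and (\ref{x2}) with weights $1-\theta$ and $\theta=\xi/(3-2\xi)$. The coefficient of $D$ becomes exactly $2\xi$. The coefficient of $C_k$ becomes $\frac23\theta(6-9\xi+\xi^2)$, which is positive for $0<\xi\le0.72$. In this range
\begin{equation}
h_k(ns;s)\ge\widetilde M_\Xi\equiv(1-\theta)M_\Xi+\theta\left(M_\phi+\tfrac12M_\pi\right).\label{b5}
\end{equation}

\subsection{Results}

In the $SU(3)_F$ limit $E_{\rm ex}=0$, and Eq.~(\ref{b3}) applies to every triple. Eq.~(\ref{dec}) becomes
\begin{equation}
M\ge\tfrac32M_N+\tfrac14M_\pi.\label{su3}
\end{equation}

No better bound in terms of $M_N$ and $M_\pi$ exists. To see this, take nonrelativistic kinematics, $\kappa=0$, constant $w$ and $v=\varepsilon r^2$. Up to terms of order $\sqrt\varepsilon$, one has $M_N=3m-2w$ and $M_\pi=2m-4w$, while a Gaussian $\psi$ gives $M=5m-4w$. Any values with $2M_N>3M_\pi>0$ can be fitted by $m$ and $w>0$. Eq.~(\ref{su3}) is then saturated as $\varepsilon\to0$.

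With broken $SU(3)_F$ we must absorb $E_{\rm ex}$. For both $nnns$ and $nnss$, exactly two of the four $h_3$ terms in Eq.~(\ref{dec}) are of the type $(ns;n)$. For these we combine Eqs.~(\ref{b2}) and (\ref{b4}) with weights $1-\lambda$ and $\lambda$. Their contribution is at least
\begin{equation}
\tfrac14M_\Lambda-\tfrac14\lambda\Delta+\tfrac12\lambda(1+\xi)C_3,
\end{equation}
where $\Delta=M_\Lambda-M_K-\frac12M_\pi$. By Eq.~(\ref{Eexb}), the last term compensates $E_{\rm ex}$ if we choose
\begin{equation}
\lambda=\frac32\,\frac{1-\xi}{1+\xi}\ \ (nnns),\qquad\lambda=\frac32(1-\xi)\ \ (nnss).
\end{equation}
Both values lie in $[0,1]$ for $\frac13\le\xi\le1$. The cost is
\begin{equation}
\delta_1=\frac38\,\frac{1-\xi}{1+\xi}\,\Delta,\qquad\delta_2=\frac38(1-\xi)\Delta,
\end{equation}
respectively. Inserting Eqs.~(\ref{b1})--(\ref{b3}) and (\ref{b5}) for the other terms, we obtain our main result:
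\begin{eqnarray}
M_{\Sigma_8},M_{\Lambda_n}&\ge&\frac{5M_N+7M_\Lambda+M_\pi+M_K}{8}-\delta_1,\label{r1}\\
M_{N_8}&\ge&\frac{M_N+7M_\Lambda+4\widetilde M_\Xi+M_\pi+M_K}{8}-\delta_1,\qquad\label{r2}\\
M_{\Xi_8}&\ge&\frac{5M_\Lambda+\widetilde M_\Xi+M_K}{4}-\delta_2,\label{r3}\\
M_{\Lambda_s}&\ge&\frac{M_\Lambda+5\widetilde M_\Xi+M_K}{4}-\delta_2.\label{r4}
\end{eqnarray}
These hold for every $\psi$ when $\frac13\le\xi\le0.72$, and Eq.~(\ref{r1}) holds up to $\xi=1$. Since $H$ conserves the flavor of each particle, the unmixed isoscalars have $M_{\Lambda_8}=(M_{\Lambda_n}+2M_{\Lambda_s})/3$ and $M_{\Lambda_1}=(2M_{\Lambda_n}+M_{\Lambda_s})/3$, and obey the corresponding averages of the bounds.

For a model which reproduces the ground-state hadrons we insert $M_N=939$, $M_\Lambda=1116$, $M_\Xi=1318$, $M_\pi=138$, $M_K=496$ and $M_\phi=1019$ MeV. The results are listed in Table \ref{tab1}. Each bound is concave in $\xi$, so its minimum on $0.5\le\xi\le0.7$ is at an end point. All of them exceed the estimates of Ref.~\cite{zhang} by at least 210 MeV. If a model misses the input masses by up to $\epsilon$, the bounds move by less than $2.1\epsilon$.

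\begin{table}[h]
\begin{center}
\begin{tabular}{c|c|c|ccc}\hline
State&Content&Ref.~\cite{zhang}&$\xi=0.5$&$\xi=0.6$&$\xi=0.7$\\\hline
$\Sigma_8,\Lambda_n$&$nnns\bar n$&1360&1573&1590&1606\\
$N_8$&$nnns\bar s$&1460&1734&1742&1745\\
$\Xi_8$&$nnss\bar n$&1520&1730&1746&1761\\
$\Lambda_s$&$nnss\bar s$&1620&1875&1872&1862\\\hline
$\Lambda_8$&&1533&1774&1778&1777\\
$\Lambda_1$&&1447&1674&1684&1691\\\hline
\end{tabular}
\end{center}
\caption{Earlier mass estimates and our lower bounds, in MeV. The bounds are rounded down. The estimates for $\Lambda_n$ and $\Lambda_s$ follow from the mass formula of Ref.~\cite{zhang}.}\label{tab1}
\end{table}

If $\psi$ has no nodes, Eq.~(\ref{Eex}) is non-negative for $nnns$. Then $\delta_1$ may be dropped and $M_{\Sigma_8}\ge1642$ MeV.

The baryon clusters are essential. A split of $E_{\rm dir}$ into mesons alone, with weights $\frac34g_{ij}$, gives only 1330 MeV for $\Sigma_8$ (with $M_\rho=775$ and $M_{K^*}=894$ MeV). That would not test the earlier estimate.

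\section{Strong decays and selection rules}\label{sec4}

In a fall-apart decay the five constituents regroup into a baryon and a meson. Let $|BM;U\rangle$ contain a color-singlet octet baryon $B$ made of the quarks 1, 2, 3 and a pseudoscalar meson $M$ made of 4 and 5. We take the usual $SU(6)$ spin-flavor wave function for $B$, and a spatial function $U$ symmetric in $\bm r_1,\bm r_2,\bm r_3$.

This state is antisymmetric in the quarks 1, 2, 3. The three terms of Eq.~(\ref{Psi}) therefore contribute equally to the overlap, which gives a factor $\sqrt3$. The color overlap has magnitude $|t_4\cdot\tau_2|/\sqrt6=1/\sqrt3$. The scalar-diquark component of the baryon gives $1/\sqrt2$, and the spin recoupling gives $\frac12$.

For the flavor part we write $d^{\,j}=\epsilon^{jmn}q_mq_n/\sqrt2$. Up to a sign,
\begin{equation}
f_2=\tfrac12\sum_l\left[d^{\,l}_{12}\,q_e(3)\,q_l(4)-d^{\,l}_{12}\,q_l(3)\,q_e(4)\right].
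\end{equation}
In the second term the quarks 1, 2, 3 form a flavor singlet, so only the first contributes. Up to a common phase we find
\begin{equation}
\langle BM;U|\Psi\rangle=\frac{1}{4\sqrt2}\,C_{BM}\,\langle U|\psi\rangle.\label{ov}
\end{equation}
Here $C_{BM}$ is the coefficient of the channel in the $(e,x)$ element of the product of the baryon octet matrix and the meson nonet matrix. These are the coefficients of Ref.~\cite{zhang}. Its flavor selection rules thus survive antisymmetrization for every $\psi$.

The kinematics, however, is different. Table \ref{tab2} lists the channels with $C_{BM}\ne0$ whose observed thresholds lie below our bounds. The $\eta$ couples to $N_8$ and $\Lambda_s$ through its $s\bar s$ component.

\begin{table}[h]
\begin{center}
\begin{tabular}{c|c|l}\hline
State&Bound&Open S-wave channels\\\hline
$\Sigma_8$&1573&$\pi\Lambda$ (1254), $\pi\Sigma$ (1331), $\bar KN$ (1435)\\
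$\Lambda_n$&1573&$\pi\Sigma$ (1331), $\bar KN$ (1435)\\
$N_8$&1734&$\eta N$ (1487), $K\Lambda$ (1612), $K\Sigma$ (1689)\\
$\Xi_8$&1730&$\pi\Xi$ (1456), $\bar K\Lambda$ (1612)\\
$\Lambda_s$&1862&$\eta\Lambda$ (1664), $K\Xi$ (1814)\\\hline
\end{tabular}
\end{center}
\caption{Fall-apart channels which are open for all $0.5\le\xi\le0.7$. Bounds and thresholds are in MeV.}\label{tab2}
\end{table}

The states $p_8$ and $n_8$ were expected to be narrow because they lay just below the $\eta N$ threshold. We find them at least 247 MeV above it, with both kaon channels open as well. Likewise $\Lambda_s$, which was expected to be stable against strong decay, lies above the $\eta\Lambda$ and $K\Xi$ thresholds. We have not computed widths, but no member of the multiplet is protected by phase space.

\section{Discussion}\label{sec5}

We have replaced the mass estimates for the $J^P=\frac12^-$ octet and singlet by lower bounds which do not depend on the quark masses, the potentials or the structure of the diquarks. The magnetic moments and flavor selection rules of Ref.~\cite{zhang} are confirmed. The masses are higher, as JW expected, but Pauli blocking is not the cause. The exchange energy vanishes in the $SU(3)_F$ limit, and the states are heavy because they contain the interactions of one and a half baryons and a quarter of a meson.

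The derivation also holds for a heavy antiquark, with $h_5(nn;c)\ge M_{\Lambda_c}$ and $h_5(ns;c)\ge M_{\Xi_c}$. For the state $T_s=[ud][us]\bar c$ it gives
\begin{equation}
M_{T_s}\ge\frac{M_{\Lambda_c}+M_{\Xi_c}}2+\frac{M_N+3M_\Lambda+M_\pi+M_K}8-\delta_1.
\end{equation}
With $M_{\Lambda_c}=2286$ MeV, $M_{\Xi_c}=2469$ MeV and $\xi\ge0.5$, this is at least 2923 MeV. The estimate of Ref.~\cite{sww} was 2580 MeV, and the $\bar D_sN$ threshold is at 2907 MeV. So the scalar-diquark configuration cannot be deeply bound, in agreement with the numerical result of Ref.~\cite{rvv2}.

Our bounds are theorems about the Hamiltonian (\ref{H}), not about QCD. They do not cover Goldstone boson exchange, flavor-dependent central forces or an attractive annihilation term such as that assumed in Ref.~\cite{zhu}. A repulsive annihilation term which leaves the input hadrons unchanged can only raise $M$. Eq.~(\ref{w}) can be relaxed for $\Sigma_8$ and $\Lambda_n$, as is needed when the range of the hyperfine force depends on the quark masses. The proof of Eq.~(\ref{r1}) then goes through with $(1-\xi)/(1+\xi)$ replaced by $\langle|w^{nn}-w^{ns}|\rangle/\langle w^{nn}+w^{ns}\rangle$, evaluated at $r_{13}$, as long as this ratio is at most $\frac23$.

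The bounds concern two scalar diquarks in the flavor triplet. Admixtures of other configurations can lower a level, but a small admixture must then have a very high energy. Suppose $H$ is diagonalized in a larger space containing the states (\ref{Psi}). Let an eigenstate of energy $E$ have a JW component with probability $p$ and mean energy $E_1$, and let the remainder have mean energy $E_2$. Projecting the eigenvalue equation on the two parts gives
\begin{equation}
p\,(E_1-E)=(1-p)(E_2-E).
\end{equation}
A $\Sigma$ at 1380 MeV with $p\ge0.9$ would need $E_2>3.1$ GeV.

We do not exclude a $\frac12^-$ $\Sigma$ resonance near 1.4 GeV. If $\Sigma(1380)$ is confirmed, then in these models it needs other components, such as axial diquarks or meson-baryon configurations. The same applies to $\Lambda(1405)$. A search for the scalar-diquark multiplet itself should be made above 1.57 GeV, in the channels of Table \ref{tab2}.

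\end{document}
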